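\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\begin{document}

\title{Spectral fluctuations and the dimension of spectral measures for random Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We relate the variance of linear eigenvalue statistics of the Anderson model on $\Z^d$ to its spectral type. If the single site distribution has a Cauchy component, however small, then at almost every energy the level compressibility and the information dimension of the spectral measure add up to one. In particular, absolutely continuous spectrum forces the number variance to be negligible compared with the mean, and pure point spectrum forces it to be Poissonian. For general densities we prove one inequality, so that rigidity of the eigenvalues implies delocalization. For finite matrices we obtain sum rules expressing the mean entropy of the eigenvectors through the eigenvalues alone. These results establish, for the models considered, a relation conjectured by Bogomolny and Giraud.
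\end{abstract}

\section{Introduction}

This paper asks what the fluctuations of the eigenvalue counting measure of a random Schr\"odinger operator reveal about its spectral type. The operator is
$$H=H_0+V\qquad\text{on }\ell^2(\Z^d),\quad d\ge1.$$
Here $H_0$ is any bounded, self-adjoint, translation invariant operator, such as the discrete Laplacian or a long range hopping, and the $V_x$ are iid with a density $\rho$. We use one of two hypotheses.
\begin{itemize}
\item[(R)] $\rho$ is bounded and lower semicontinuous. Up to null sets, this covers all bounded piecewise continuous densities, including the uniform and Gaussian ones.
\item[(C)] $V_x=X_x+\lambda C_x$, where $\lambda>0$, the $C_x$ are iid standard Cauchy variables, and the $X_x$ are iid with an arbitrary law and independent of the $C_x$.
\end{itemize}
Under (C), $\rho$ is smooth and positive, $\rho\le1/(\pi\lambda)$ and $|\rho'|\le\rho/\lambda$, so (R) holds too. The case $X_x=0$ is the Lloyd model \cite{Lloyd}.

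A small variance of linear statistics is usually read as rigidity of the eigenvalues, and rigidity is expected to accompany delocalization. Breuer, Grinshpon and White \cite{BGW} computed the growth of the variance for polynomial statistics of a half-line operator with a random decaying potential, whose spectral type changes with the decay exponent. They found three critical exponents, $\frac12$, $\frac14$ and $\frac16$, of which only the first marks the spectral transition. For the stationary model, central limit theorems are known in one dimension \cite{Rez,KP}, and for polynomial and $C^1$ test functions in every dimension \cite{GW,Dolai}. In these theorems the variance is proportional to the volume whatever the spectral type. To see the spectral type, one has to let the test function concentrate at one energy.

The relevant quantity is the \emph{level compressibility} $\chi$: the ratio of the variance to the mean for the number of eigenvalues in a short interval that still contains many of them. Physicists expect $\chi=1$ in an insulator, $\chi=0$ in a metal \cite{AS}, and $0<\chi<1$ at an Anderson transition. Chalker, Kravtsov and Lerner \cite{CKL} proposed a formula for $\chi$ in terms of the correlation dimension of the eigenfunctions, which turned out to apply only to weak multifractality (see \cite{EM}). On the basis of perturbative and numerical calculations, Bogomolny and Giraud \cite{BG} then conjectured that
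\begin{equation}\label{eq:BG}
\chi+D_1/d=1,
\end{equation}
where the information dimension $D_1$ is defined by requiring that the mean Shannon entropy of an eigenvector in a box of side $L$ be about $D_1\log L$.

The rigorous results we know of concern special regimes. Exponential localization estimates give Poisson statistics \cite{Minami,Han} and a central limit theorem for the counting function in short intervals \cite{GK}. The metallic formulas of \cite{AS} were proved for random band matrices in \cite{EK}. We know of no earlier proof of \eqref{eq:BG}, or of either endpoint case from the spectral type alone.

To state our results we need some notation. Let $H_L$ be the restriction of $H$ to $\Lambda_L=[-L,L]^d\cap\Z^d$ and let $N=|\Lambda_L|$. Let $\mu$ be the spectral measure of $H$ and $\delta_0$. The density of states $\nu$ is defined by $\E\mu=\nu(E)\,dE$. We write $BV$ for the real functions of bounded variation on $\R$, $\|f\|_{BV}$ for the total variation, and $P_\eta(x)=\eta/(\pi(x^2+\eta^2))$. Set
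$$\sigma^2(f)=\lim_{L\to\infty}\frac1N\Var\Tr f(H_L).$$
The existence of this limit, wherever we use it, is part of our results. With $f_{E,\eta}(x)=f((x-E)/\eta)$, the compressibility at scale $\eta$ and its average over scales are
$$\chi_f(E,\eta)=\frac{\sigma^2(f_{E,\eta})}{\eta\,\nu(E)\|f\|_2^2},\qquad
\overline\chi_f(E,\eps)=\frac1{\log(1/\eps)}\int_\eps^1\chi_f(E,\eta)\frac{d\eta}\eta .$$
The denominator of $\chi_f$ is the value of the numerator for a Poisson process of intensity $N\nu(E)$. Taking $f=1_{[0,1]}$ gives the usual number variance. Finally, put $u_\eps=\mu*P_\eps$. The information dimension of $\mu$ at energy $E$ and resolution $\eps$ is
$$D(E,\eps)=1-\frac{\E\,[u_\eps(E)\log u_\eps(E)]}{\nu(E)\log(1/\eps)} .$$
It plays the role of $D_1/d$. We also use the lower and upper local dimensions $\alpha_-(E)\le\alpha_+(E)$ of $\mu$. These are the lower and upper limits of $\log\mu([E-r,E+r])/\log r$ as $r\downarrow0$, and they lie in $[0,1]$ for $\mu$-a.e.\ $E$.

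\begin{theorem}\label{thm:main}
Assume {\rm(C)}.

a) For every $f\in BV$ the limit $\sigma^2(f)$ exists, and
$$\frac{\Tr f(H_L)-\E\Tr f(H_L)}{\sqrt N}\overset d\longrightarrow\mathcal N(0,\sigma^2(f)).$$

b) For Lebesgue a.e.\ $E$ and every $f\in L^1\cap BV$ with $\|f\|_2>0$,
$$\lim_{\eps\downarrow0}\big(\overline\chi_f(E,\eps)+D(E,\eps)\big)=1 .$$

c) Let $I$ be an interval. The following hold for a.e.\ $E\in I$ and every such $f$.
\begin{itemize}
\item[(i)] If a.s.\ $\mu$ is absolutely continuous in $I$, then $\lim_{\eta\downarrow0}\chi_f(E,\eta)=0$.
\item[(ii)] If a.s.\ $\mu$ is pure point in $I$, then $\lim_{\eta\downarrow0}\chi_f(E,\eta)=1$.
\item[(iii)] If $\alpha$ is a nonrandom Borel function and a.s.\ $\alpha_-=\alpha_+=\alpha$ holds $\mu$-a.e.\ in $I$, then $\lim_{\eps\downarrow0}\overline\chi_f(E,\eps)=1-\alpha(E)$.
\end{itemize}
\end{theorem}

One half of the identity needs no Cauchy component.

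\begin{theorem}\label{thm:general}
Assume {\rm(R)} and let $f=P_1$. For a.e.\ $E$ with $\nu(E)>0$,
$$\liminf_{\eps\downarrow0}\big(\overline\chi_f(E,\eps)+D(E,\eps)\big)\ge1 .$$
Moreover, for every interval $I$,
\begin{equation}\label{eq:criterion}
\E\int_I(1-\alpha_+)\,d\mu\le\int_I\liminf_{\eps\downarrow0}\overline\chi_f(E,\eps)\,\nu(E)\,dE .
\end{equation}
In particular, if the compressibility vanishes a.e.\ in $I$, then almost surely $\alpha_+=1$ holds $\mu$-a.e.\ in $I$, and $H$ has no eigenvalues in $I$.
\end{theorem}

The conjecture \eqref{eq:BG} was formulated for eigenvectors of finite matrices, and our third theorem treats that setting. For a random $N\times N$ matrix with simple spectrum and orthonormal eigenvectors $\psi_j$, define the mean entropy
$$S=-\frac1N\,\E\sum_{j,x}|\psi_j(x)|^2\log|\psi_j(x)|^2 .$$
For complex random variables, $\Var F$ means $\E|F-\E F|^2$.

\begin{theorem}\label{thm:finite}
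a) Let $A$ be any Hermitian $N\times N$ matrix and $a^2=N^{-1}\sum_{x\ne y}|A_{xy}|^2$. Let $S(\lambda)$ be the mean entropy of $A_\lambda=A+\lambda\diag(C_x)$, and let
$$\chi(\lambda,\eta)=\frac\eta{\pi N}\int_\R\Var\Tr(A_\lambda-E-i\eta)^{-1}\,dE .$$
Then for $0<\lambda_1<\lambda_2$,
$$\left|\frac1{\lambda_2-\lambda_1}\int_{\lambda_1}^{\lambda_2}\Big(S(\lambda)+\int_{\lambda/N}^{\lambda}\chi(\lambda,\eta)\frac{d\eta}\eta\Big)d\lambda-\log N\right|\le2+\frac{\pi a}{2(\lambda_2-\lambda_1)} .$$

b) Let $U_0$ be any unitary $N\times N$ matrix and $U=\diag(e^{i\phi_x})U_0$, with iid uniform phases $\phi_x$. Then the eigenvalues $z_j$ of $U$ are a.s.\ simple, and
$$S=\frac1N\,\E\sum_{j\ne k}\log|z_j-z_k|=\lim_{r\uparrow1}\sum_{t\ge1}\frac{r^t}{t}\Big(1-\frac{\E|\Tr U^t|^2}N\Big).$$
\end{theorem}

\begin{rem}
In Theorem \ref{thm:finite} a), $\chi(\lambda,\eta)$ is the energy averaged compressibility, and the inner integral runs over all scales above the mean spacing. For bounded $a$, division by $\log N$ gives \eqref{eq:BG} with an error $O(1/\log N)$. Part b) holds exactly for every $N$. It applies to the Chalker--Coddington model of the quantum Hall transition \cite{CC} and, by conditioning on $U_0$, to every ensemble invariant under multiplication by diagonal unitaries. For Haar unitaries, where $\E|\Tr U^t|^2=\min(t,N)$, it returns the known entropy $\frac12+\dots+\frac1N$ of a random unit vector.
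\end{rem}

\begin{rem}
The results have the following limits. They do not decide the spectral type of any given model. In Theorems \ref{thm:main} and \ref{thm:general} the volume tends to infinity before $\eta$ tends to zero, while Theorem \ref{thm:finite} a) reaches all scales but averages over $\lambda$. We do not prove equality under (R) alone. Thus we obtain no rigidity for the uniform law, for which absolutely continuous spectrum in $d\ge3$ is established in the recent preprint \cite{OAI}.
\end{rem}

The proofs go through the self-energy $\Sigma_x$, defined by $(H-z)^{-1}_{xx}=(V_x-\Sigma_x(z))^{-1}$. The behavior of $\im\Sigma_x$ near the real axis is the classical test for localization \cite{AAT}. We show that $\chi$ and $1-D$ are both equal to the mean exponent with which $\im\Sigma_0(E+i\eta)$ vanishes as $\eta\downarrow0$. For $1-D$ this follows from spectral averaging.

For $\chi$, we write $\im\Tr(H_L-z)^{-1}=Z+Y$, where $Z$ is a divergence in the variables $V_x$. Covariances with $Z$ are computed by integration by parts, and they produce the logarithmic derivative of $\im\Sigma_0$. On the singular spectrum the density of states comes from rare resonant sites, and the Ward identity then shows that $Y$ has a small gradient. This gives Theorem \ref{thm:general}. Under (C), a covariance inequality (Lemma \ref{lem:cov}) shows that $Y$ does not contribute at all.

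Several tools are borrowed: Lloyd's identity \cite{Lloyd}, spectral averaging \cite{SW}, a zero--one law of Jak\v si\'c and Last \cite{JL}, the description of local dimensions by Borel transforms \cite{DJLS}, and semigroup interpolation for covariances \cite{HPS}. Moving the spectral parameter along with the noise is in the spirit of \cite{vSW}.

In Section 2 we reduce Theorems \ref{thm:main} and \ref{thm:general} to three propositions on the resolvent. Section 3 contains the finite volume calculations, and Section 4 proves the propositions and Theorem \ref{thm:finite}.

\section{Fluctuations of resolvents and the self-energy}

For $z\in\C_+$ let $G(z)$ denote the resolvent of $H$ or of $H_L$, according to context. By the Schur complement formula,
$$G_{xx}(z)=\frac1{V_x-\Sigma_x(z)},\qquad \Sigma_x(z)=z-H_0(x,x)+\langle a_x,(H^{(x)}-z)^{-1}a_x\rangle ,$$
where $H^{(x)}$ and $a_x$ are the operator and the $x$-th column of $H_0$ with the site $x$ deleted. Thus $\Sigma_x$ does not depend on $V_x$, and
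\begin{equation}\label{eq:pick}
\im z\le\im\Sigma_x(z)\le\im z+\frac{\|H_0\|^2}{\im z},\qquad|\Sigma_x'(z)|\le\frac{\im\Sigma_x(z)}{\im z}.
\end{equation}
The last bound is the Schwarz--Pick inequality.

Restrictions of $H$ to boxes exhausting $\Z^d$ converge to $H$ in the strong resolvent sense. Consider a bounded function of $V_x$ and of values of $\Sigma_x,\Sigma_x'$ at fixed points of $\C_+$, continuous in these values. By stationarity, its expectation averaged over $x\in\Lambda_L$ converges to its infinite volume expectation at $x=0$. This is how we take all limits $L\to\infty$.

Write $\Sigma=\Sigma_0$ for the infinite volume self-energy, $b=\im\Sigma$, and $\Sigma(E)$ for the nontangential boundary value, which exists and is finite for a.e.\ $E$. Let $\omega_s(dv)=\pi^{-1}\im(v-s)^{-1}dv$ for $s\in\C_+$, and $\omega_s=\delta_s$ for $s\in\R$. Put
$$W(z)=\int\rho\,d\omega_{\Sigma(z)}\le\|\rho\|_\infty ,$$
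also for real $z$. Let $V^{(v)}$ be the potential with $V_0$ replaced by $v$, and $\mu_v$ the corresponding spectral measure. The next lemma collects known facts \cite{SW,JL}.

\begin{lemma}\label{lem:boundary}
For every Borel function $F\ge0$,
\begin{equation}\label{eq:avg}
\E\int F(V,E)\,d\mu(E)=\int dE\;\E\int F(V^{(v)},E)\,\rho(v)\,\omega_{\Sigma(E)}(dv).
\end{equation}
For a.e.\ $E$ we have $\nu(E)=\E W(E)$, and a.s.\ $\Sigma(z)\to\Sigma(E)$ and $W(z)\to W(E)$ nontangentially. Moreover, for a.e.\ $E$, either $b(E)>0$ a.s., or $b(E)=0$ a.s.
\end{lemma}

\begin{proof}
Fix $(V_x)_{x\ne0}$. As $\eta\downarrow0$, the measure $\pi^{-1}\im(v-\Sigma(E+i\eta))^{-1}dv\,dE$ converges vaguely both to $\mu_v(dE)\,dv$ and to $\omega_{\Sigma(E)}(dv)\,dE$. This proves \eqref{eq:avg}. It also shows that $W(z)$ is the Poisson integral of $\int\rho(v)\mu_v\,dv=W(E)\,dE$. The second assertion follows from the theorems of Fatou and Fubini.

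The last assertion is trivial if $H_0$ is diagonal. Otherwise choose $x\ne0$ with $H_0(0,x)\neq0$. The Schur complement on $\{0,x\}$ gives
$$\Sigma_0=s_0+\frac q{V_x-s_1},\qquad\Sigma_x=s_1+\frac q{V_0-s_0},$$
where $s_0,s_1,q$ are functions of bounded type in $\C_+$ that do not depend on $V_0,V_x$. Since $q(iy)\to|H_0(0,x)|^2$ as $y\to\infty$, for a.e.\ $E$ the three boundary values are finite and $q(E)\ne0$. A M\"obius map that is real at three real points preserves $\R\cup\{\infty\}$. So, almost surely, each of $\Sigma_0(E)$ and $\Sigma_x(E)$ is real exactly when $s_0(E),s_1(E),q(E)$ are all real. The event $\{b(E)=0\}$ is therefore a.s.\ invariant under the shift by $x$, which is ergodic.
\end{proof}

From now on $E$ is an energy with all the properties in Lemma \ref{lem:boundary}. We call it \emph{regular} if $b(E)>0$ a.s., and \emph{singular} otherwise. At a singular energy $W(E)=\rho(\Sigma(E))$. By \eqref{eq:avg}, almost surely, $G_{00}(E+i0)$ is finite at $\mu$-a.e.\ regular energy and infinite at $\mu$-a.e.\ singular energy. Hence $\mu$ is absolutely continuous on the regular energies and singular on the singular ones.

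\begin{lemma}\label{lem:dim}
If $\nu(E)>0$, then as $\eps\downarrow0$,
$$\nu(E)\big(1-D(E,\eps)\big)=\kappa(\eps)+o(1),\qquad\kappa(\eps):=\E\Big[W(E)\frac{\log b(E+i\eps)}{\log\eps}\Big].$$
In particular, $D(E,\eps)\to1$ if $E$ is regular.
\end{lemma}

\begin{proof}
At $z=E+i\eps$ we have $u_\eps(E)=P_b(V_0-\re\Sigma)$. Integrating $u_\eps\log u_\eps$ over $V_0$ gives
$$W(z)\log\frac1b+\int\rho(\re\Sigma+bt)P_1(t)\log P_1(t)\,dt .$$
The last integral is at most $\|\rho\|_\infty\log4\pi$ in absolute value. By \eqref{eq:pick}, $\log b/\log\eps$ is uniformly bounded for $\eps\le\frac12$, so bounded convergence applies.
\end{proof}

Let $T(z)=\im\Tr(H_L-z)^{-1}$. We split the proof of the two theorems into three propositions.

\begin{propos}\label{prop:clt}
Let $f\in BV$ and $y>0$. Under {\rm(R)}, the conclusion of Theorem \ref{thm:main} a) holds for $f*P_y$. Under {\rm(C)} it holds for $f$, and for every $L$,
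\begin{equation}\label{eq:bounds}
\Var\Tr(H_L-z)^{-1}\le\frac N{\lambda\im z},\qquad\Var\Tr(f-f*P_y)(H_L)\le\frac{Ny}\lambda\|f\|_{BV}^2 .
\end{equation}
\end{propos}

By polarization, $\mathcal C(z,w)=\lim_LN^{-1}\Cov(T(z),T(w))$ exists under (R). In the next two propositions, $\zeta,\xi\in\C_+$ are fixed, $z=E+\eta\zeta$, $w=E+\eta\xi$, and $\eta\downarrow0$.

\begin{propos}\label{prop:reg}
Under {\rm(C)}, if $E$ is regular then $\eta\,\mathcal C(z,w)\to0$.
\end{propos}

\begin{propos}\label{prop:sing}
Let $E$ be singular, and let
$$k_\eta(\zeta,\xi)=\E\left[W(E)\frac{\eta\,\Sigma'(z)}{\overline{\Sigma(w)}-\Sigma(z)}\right].$$
Under {\rm(R)}, $\liminf\big(\eta\,\mathcal C(z,z)-\pi\im k_\eta(\zeta,\zeta)\big)\ge0$. Under {\rm(C)},
$$\eta\,\mathcal C(z,w)-\pi\im k_\eta(\zeta,\xi)\longrightarrow0 .$$
\end{propos}

The kernel $k_\eta$ is holomorphic in $(\zeta,\bar\xi)$, and $|k_\eta|\le\|\rho\|_\infty/\im\zeta$ by \eqref{eq:pick}. Denote by $k^\eps$ its average over $\eta\in[\eps,1]$ with respect to the normalized measure $d\eta/\eta$. Since $k_\eta(\zeta,\zeta)=\frac i2\E[W(E)\eta\Sigma'(z)/b(z)]$,
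$$\eta\frac d{d\eta}\E\big[W(E)\log b(E+\eta\zeta)\big]=-2\re\big(\zeta k_\eta(\zeta,\zeta)\big).$$
By Harnack's inequality, $|\log b(E+\eps\zeta)-\log b(E+i\eps)|$ is bounded in terms of $\zeta$. Integrating from $\eps$ to $1$, we get
\begin{equation}\label{eq:ray}
-2\re\big(\zeta k^\eps(\zeta,\zeta)\big)=\kappa(\eps)+o(1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part a) is contained in Proposition \ref{prop:clt}. For the rest we first pass from test functions to kernels. For $f\in L^1\cap BV$ and $y>0$,
$$\frac{\sigma^2\big((f*P_y)_{E,\eta}\big)}\eta=\frac1{\pi^2}\iint f(t)f(t')\,\eta\,\mathcal C\big(E+\eta(t+iy),E+\eta(t'+iy)\big)\,dt\,dt' .$$
By \eqref{eq:bounds}, the kernel $\eta\,\mathcal C$ here is bounded by $1/(\lambda y)$, and the square root of the left side differs from $\sigma(f_{E,\eta})/\sqrt\eta$ by at most $\|f\|_{BV}\sqrt{y/\lambda}$. Suppose that for some constant $\kappa$ and all $\zeta,\xi$,
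\begin{equation}\label{eq:white}
\eta\,\mathcal C(E+\eta\zeta,E+\eta\xi)\longrightarrow\pi\kappa\im\frac1{\bar\xi-\zeta}.
\end{equation}
For $\zeta=t+iy$ and $\xi=t'+iy$ the limit is $\pi^2\kappa P_{2y}(t-t')$, so the expression above tends to $\kappa\|f*P_y\|_2^2$. Letting $y\downarrow0$ gives $\chi_f(E,\eta)\to\kappa/\nu(E)$. If \eqref{eq:white} holds only for the averages over $[\eps_n,1]$, with $\eps_n\to0$, the same argument and Minkowski's inequality give $\overline\chi_f(E,\eps_n)\to\kappa/\nu(E)$. Note that $\nu(E)>0$ under (C).

If $E$ is regular, \eqref{eq:white} holds with $\kappa=0$, and $D(E,\eps)\to1$. This proves b) at regular energies. It also proves c)(i), whose hypothesis forces a.e.\ $E\in I$ to be regular.

Let $E$ be singular. By Montel's theorem, every sequence $\eps_n\to0$ has a subsequence along which $\kappa(\eps_n)\to\kappa$ and $k^{\eps_n}\to k$ locally uniformly. By Proposition \ref{prop:sing} the averages of $\eta\,\mathcal C$ converge to $\pi\im k$, so $\im k$ is symmetric. Thus $k(\zeta,\xi)+\overline{k(\xi,\zeta)}$ is real valued and holomorphic in $(\zeta,\bar\xi)$, hence constant. The constant is zero, because $k\to0$ as $\zeta,\xi\to i\infty$. So $k(\zeta,\zeta)$ is purely imaginary, and \eqref{eq:ray} gives $k(\zeta,\zeta)=\kappa/(\bar\zeta-\zeta)$. A holomorphic function of $(\zeta,\bar\xi)$ is determined by its values at $\xi=\zeta$, so $k(\zeta,\xi)=\kappa/(\bar\xi-\zeta)$. This is the averaged form of \eqref{eq:white}, and b) follows from Lemma \ref{lem:dim}.

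At a singular energy, let $\mu_*=\mu_{\Sigma(E)}$. Its Borel transform is $g(z)=(\Sigma(E)-\Sigma(z))^{-1}$. By \eqref{eq:avg}, a property of $(\mu,E)$ that holds a.s.\ for $\mu$-a.e.\ $E\in I$ also holds for $(\mu_*,E)$, for a.e.\ singular $E\in I$ and a.s.\ on $\{W(E)>0\}$.

In case c)(ii), a.e.\ $E\in I$ is singular and $\mu_*$ has an atom of some mass $m>0$ at $E$. Then $(\Sigma(E+\eta\zeta)-\Sigma(E))/\eta\to\zeta/m$ locally uniformly in $\zeta$. Hence $k_\eta\to\nu(E)/(\bar\xi-\zeta)$, and \eqref{eq:white} holds with $\kappa=\nu(E)$.

For c)(iii) it suffices to show $D(E,\eps)\to\alpha(E)$. At a.e.\ regular $E\in I$ we have $\alpha(E)=1$, since $\mu$ is absolutely continuous there. At a singular $E$, put $m(r)=\mu_*([E-r,E+r])$. Then
\begin{equation}\label{eq:borel}
b=\frac{\im g}{|g|^2},\qquad\frac{m(\eps)}{2\eps}\le\im g(E+i\eps)\le|g(E+i\eps)|\le2\sum_{j\ge0}\frac{m(2^j\eps)}{2^j\eps}.
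\end{equation}
If $m(r)=r^{\alpha+o(1)}$ with $\alpha\le1$, both ends of the chain are $\eps^{\alpha-1+o(1)}$. So $b(E+i\eps)=\eps^{1-\alpha+o(1)}$, and Lemma \ref{lem:dim} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
At regular energies $D\to1$, and the first claim is trivial. At singular ones, Proposition \ref{prop:sing} gives
$$\nu(E)\chi_{P_1}(E,\eta)=\frac2\pi\,\eta\,\mathcal C(E+i\eta,E+i\eta)\ge2\im k_\eta(i,i)-o(1).$$
Average over $\eta$, and apply \eqref{eq:ray} with $\zeta=i$ and Lemma \ref{lem:dim}.

Regular energies do not contribute to the left side of \eqref{eq:criterion}. At a singular energy, \eqref{eq:borel} gives $b(E+i\eps)\le2\eps/m(\eps)$. By Fatou's lemma, $\liminf\kappa(\eps)\ge\E[W(E)(1-\alpha_+^*)]$, where $\alpha_+^*$ is the upper local dimension of $\mu_*$ at $E$. Integrating in $E$ and using \eqref{eq:avg} proves \eqref{eq:criterion}. Finally, $\alpha_+=0$ at an atom, and by stationarity the conclusion for $\delta_0$ holds for every $\delta_x$.
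\end{proof}

\section{Rank one calculations}

In this section $G$ is the resolvent of $A+\diag(V)$, where $A$ is any fixed Hermitian $N\times N$ matrix and $V\in\R^N$. We write $\partial_x=\partial/\partial V_x$, and in this section only $\eta=\im z$. The determinant of $A+\diag(V)-z$ is $V_x-\Sigma_x(z)$ times a minor that does not involve $V_x$. Taking the logarithmic derivative in $z$,
\begin{equation}\label{eq:trace}
\Tr G(z)=\Sigma_x'(z)\,\tau_z(V_x)+(\text{a term free of }V_x),\qquad\tau_z(v):=\frac1{v-\Sigma_x(z)}.
\end{equation}
We also use
\begin{equation}\label{eq:ward}
\partial_yG_{xx}=-G_{xy}G_{yx},\qquad\sum_y|G_{xy}G_{yx}|\le\frac{\im G_{xx}}\eta,\qquad\int_\R\im G_{xx}\,dV_x=\pi .
\end{equation}
The inequality follows from the Ward identity $GG^*=G^*G=\eta^{-1}\im G$.

Assume (C) for the rest of the section. Let $V^s=X+sC$, so that $V=V^\lambda$, and let $Q_s$ be the product Cauchy semigroup, $Q_sF(\cdot)=\E F(\cdot+sC)$. Write $F^s=Q_{\lambda-s}F$. The resolvent extends to a bounded analytic function of each $V_x$ in the lower half-plane. The Poisson formula therefore gives Lloyd's identity
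\begin{equation}\label{eq:lloyd}
Q_s\,G(z)=G(z+is).
\end{equation}
The generator of $Q_s$ is $\mathcal LF=\sum_x\mathrm{p.v.}\!\int(F(\cdot+v\delta_x)-F)\,dv/(\pi v^2)$. Hence $\mathcal L(F\bar Y)-F\mathcal L\bar Y-\bar Y\mathcal LF=\sum_x\Gamma_x(F,Y)$, where
$$\Gamma_x(F,Y)=\int_\R\big(F(\cdot+v\delta_x)-F\big)\overline{\big(Y(\cdot+v\delta_x)-Y\big)}\,\frac{dv}{\pi v^2}.$$
Let $F,Y\in C_b^\infty(\R^N)$, that is, smooth and bounded with bounded derivatives. Differentiating $r\mapsto Q_r(F^r\bar Y^r)$ gives, for $0\le s\le\lambda$,
\begin{equation}\label{eq:interp}
\Cov(F(V),Y(V))=\Cov(F^s(V^s),Y^s(V^s))+\int_s^\lambda\sum_x\E\,\Gamma_x(F^r,Y^r)(V^r)\,dr .
\end{equation}

\begin{lemma}\label{lem:var}
Let $F=\Tr G(z)$. Then
\begin{equation}\label{eq:gamma}
\Gamma_x(F,F)=\frac{|G_{xx}'|^2}{\im G_{xx}}=\Big(\frac{|\Sigma_x'|}{\im\Sigma_x}\Big)^2\im G_{xx}\le\frac{\im G_{xx}}{\eta^2},
\end{equation}
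and for $0\le s\le\lambda$,
$$\Var F^s(V^s)\le\frac N{\lambda(\eta+\lambda-s)} .$$
\end{lemma}

\begin{proof}
By \eqref{eq:trace}, moving $V_x$ from $v$ to $v'$ changes $F$ by
\begin{equation}\label{eq:diff}
\Sigma_x'\,(\tau_z(v')-\tau_z(v))=-(v'-v)\,\Sigma_x'\,\tau_z(v)\tau_z(v').
\end{equation}
Now \eqref{eq:gamma} follows from $\int|\tau_z|^2=\pi/\im\Sigma_x$, $G_{xx}'=\Sigma_x'G_{xx}^2$ and $\im G_{xx}=|G_{xx}|^2\im\Sigma_x$.

By \eqref{eq:lloyd}, $F^r=\Tr G(z_r)$ with $z_r=z+i(\lambda-r)$. The values of $\tau_z$ lie on a circle of diameter $1/\im\Sigma_x$, so \eqref{eq:diff} is at most $1/\im z$ in modulus. Applying this at $z_0$, the Efron--Stein inequality gives $\Var F^0(X)\le N/(\eta+\lambda)^2$. By \eqref{eq:lloyd} again, the mean of $\im G_{xx}(z_r)$ at $V^r$ equals the mean of $\im G_{xx}(z_0)$ at $X$, which is at most $1/\lambda$. Therefore \eqref{eq:interp} yields
$$\Var F^s(V^s)\le\frac N{(\eta+\lambda)^2}+\frac N\lambda\int_0^s\frac{dr}{(\eta+\lambda-r)^2}\le\frac N{\lambda(\eta+\lambda-s)}.\qedhere$$
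\end{proof}

\begin{lemma}\label{lem:cov}
Let $T=\im\Tr G(z)$, let $Y\in C_b^\infty(\R^N)$ be real, and let $0<K\le\lambda/(2\eta)$. Then
$$|\Cov(T,Y)|\le\Big(\frac{N\Var Y}{\lambda K\eta}\Big)^{1/2}+\frac{2\log(1+K)}\lambda\sum_x\E\int_\R|\partial_xY|\,dV_x .$$
\end{lemma}

\begin{proof}
Apply \eqref{eq:interp} with $s=\lambda-K\eta$. Lemma \ref{lem:var} and $\Var Y^s(V^s)\le\Var Y$ give the first term.

Let $s\le r\le\lambda$. Freeze all coordinates but the $x$-th, and write $\tau=\tau_{z_r}$, with $\Sigma_x$ evaluated at $z_r$. By \eqref{eq:diff},
$$\int|\Gamma_x(T^r,Y^r)|\,dV_x\le\frac{2|\Sigma_x'|}\pi\int du\,|\partial_xY^r(u)|\iint_{v<u<v'}\frac{|\tau(v)\tau(v')|}{v'-v}\,dv\,dv' .$$
By Hilbert's inequality, the inner double integral is at most
$$\pi\|\tau\|_{L^2(-\infty,u)}\|\tau\|_{L^2(u,\infty)}\le\frac{\pi^2}{2\im\Sigma_x}.$$
The density of $V_x^r$ is at most $1/(\pi r)\le2/(\pi\lambda)$. Hence
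$$\E|\Gamma_x(T^r,Y^r)(V^r)|\le\frac2{\lambda(\eta+\lambda-r)}\,\E\int|\partial_xY^r|\,dV_x ,$$
where the other coordinates have the law of $V^r$. Since $Y^r$ is an average of translates of $Y$, the last expectation is at most $\E\int|\partial_xY|\,dV_x$, with the other coordinates distributed as $V$. It remains to integrate over $r$.
\end{proof}

\section{Fluctuation asymptotics}

\subsection{Proof of Proposition \ref{prop:clt}}

We use the martingale argument for stabilizing functionals (cf.\ \cite{Penrose}). Let $F=\Tr(f*P_y)(H_L)$, and let $E_j$ be the eigenvalues of $H_L$. Up to an additive constant independent of $y$,
\begin{equation}\label{eq:arctan}
F=\frac1\pi\int\sum_j\arctan\frac{E_j-t}y\,df(t).
\end{equation}
Write $\E_x$ for the average over $V_x$. The factorization of the determinant that led to \eqref{eq:trace} gives
$$F-\E_xF=-\frac1\pi\int(1-\E_x)\arg G_{xx}(t+iy)\,df(t),\qquad\arg G_{xx}\in(0,\pi).$$
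Let $\mathcal F_x$ be generated by the $V_{x'}$ with $x'\le x$ in lexicographic order. The variables $M_x^L=\E[F-\E_xF\mid\mathcal F_x]$, $x\in\Lambda_L$, are martingale differences with sum $F-\E F$, and $|M_x^L|\le\|f\|_{BV}$.

Define a stationary field $M_x$ by the same formulas with the infinite volume resolvent. Strong resolvent convergence gives $N^{-1}\sum_x\E|M_x^L-M_x|\to0$. By the ergodic theorem, $N^{-1}\sum_x(M_x^L)^2\to\E M_0^2$ in $L^1$. So $\sigma^2(f*P_y)=\E M_0^2$. A martingale difference array whose entries tend uniformly to zero, and whose sum of squares tends in probability to a constant, is asymptotically normal with that variance \cite{McLeish}. This proves the first assertion.

Assume (C). The first bound in \eqref{eq:bounds} is Lemma \ref{lem:var} with $s=\lambda$. By \eqref{eq:arctan}, $dF/dy=-\pi^{-1}\int\re\Tr G(t+iy)\,df(t)$, whose standard deviation is at most $\pi^{-1}\|f\|_{BV}\sqrt{N/(\lambda y)}$. Almost surely no eigenvalue lies in the countable set of discontinuities of $f$, so $F\to\Tr f(H_L)$ boundedly as $y\downarrow0$. Integration in $y$ gives the second bound. That bound is uniform in $L$, so the existence of $\sigma^2$ and the limit theorem pass from $f*P_y$ to $f$. \qed

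\subsection{Proof of Proposition \ref{prop:reg}}

By the Cauchy--Schwarz inequality we may take $w=z$. Fix $K>0$, and let $F=\Tr G(z)$ and $y=\im z$, with $Ky\le\lambda$. By Jensen's inequality, $\Gamma_x(F^r,F^r)\le Q_{\lambda-r}\Gamma_x(F,F)$. So \eqref{eq:interp} with $s=\lambda-Ky$ and Lemma \ref{lem:var} give
$$\Var F\le\frac N{\lambda Ky}+Ky\sum_x\E\,\Gamma_x(F,F)(V).$$
Insert \eqref{eq:gamma}, integrate over $V_x$, and let $L\to\infty$:
$$y\,\mathcal C(z,z)\le\frac1{\lambda K}+\pi K\,\E\Big[W(z)\Big(\frac{y|\Sigma'(z)|}{b(z)}\Big)^2\Big].$$
Since $\Sigma$ has a finite nontangential limit at $E$, Cauchy's estimate gives $y\Sigma'(z)\to0$, while $b(z)\to b(E)>0$. The expectation tends to zero by bounded convergence. Now let $K\to\infty$. \qed

\subsection{Proof of Proposition \ref{prop:sing}}

By (R), there are $\rho_n\in C_c^\infty(\R)$, supported in the open set $\{\rho>0\}$, with $0\le\rho_n\le\rho$ and $\rho_n\to\rho$ pointwise. Put $p=\rho_n/\rho$ and $h=\rho_n'/\rho$, both equal to zero off the support of $\rho_n$. Then $0\le p\le1$ and $B:=2+\|h\|_\infty<\infty$. Under (C) we take $p(v)=p_0(v/n)$ for a fixed smooth cutoff $p_0$ equal to $1$ near the origin. In that case $p$ and $h$ are smooth, and $B$ is bounded in $n$.

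For quantities depending on $L,\eta,n$, we write $a\approx a'$ if
$$\limsup_{n\to\infty}\,\limsup_{\eta\downarrow0}\,\limsup_{L\to\infty}\frac\eta N|a-a'|=0 .$$
Constants $c_n$ may depend on $n$ but not on $L$ or $\eta$. Thus $c_nN\approx0$.

\medskip\noindent\emph{Step 1: the decomposition.} Let $G=(H_L-w)^{-1}$, $g_x=G_{xx}$ and $\theta_x=\arg(g_x+i)\in(0,\pi)$. Define
$$Z_x=-\frac{\partial_x\big(\rho_n(V_x)\theta_x\big)}{\rho(V_x)},\qquad Y_x=\im g_x-Z_x,\qquad Z=\sum_xZ_x,\quad Y=\sum_xY_x .$$
Then $T(w)=Z+Y$. For every bounded $F$ with a bounded continuous derivative in $V_x$, integration by parts gives
\begin{equation}\label{eq:ibp}
\E[FZ_x]=\E[p(V_x)\,\theta_x\,\partial_xF].
\end{equation}
In particular $\E Z_x=0$. From $\partial_xg_x=-g_x^2$ and $g^2/(g+i)=g-i-1/(g+i)$ we get
\begin{equation}\label{eq:Y}
Y_x=(1-p(V_x))\im g_x+p(V_x)\Big(1+\im\frac1{g_x+i}\Big)+h(V_x)\theta_x .
\end{equation}
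Since $|g_x+i|\ge1$, the gradient of the right side with respect to $g_x$ has length at most
$$m_x:=1-p(V_x)+\frac{1+\|h\|_\infty}{|g_x+i|}\le B .$$
Let $R_y=\sum_xm_x|G_{xy}G_{yx}|$. Using \eqref{eq:ward} in each of the two indices,
\begin{equation}\label{eq:R}
R_y\le\frac{B\im g_y}{\im w},\qquad\sum_yR_y\le\frac1{\im w}\sum_xm_x\im g_x .
\end{equation}
We claim that
\begin{equation}\label{eq:small}
\frac1{\im w}\sum_x\E[m_x\im g_x]\approx0,\qquad\text{and hence}\qquad\sum_y\E R_y\approx0 .
\end{equation}
After $L\to\infty$ we must bound $\E[m_0\im g_0]$ in infinite volume. As $E$ is singular and $V_0\ne\Sigma(E)$ a.s., $g_0$ has a finite real limit as $\eta\downarrow0$. So $\E[\im g_0/|g_0+i|]\to0$ by bounded convergence. The other contribution is
$$\E[(1-p(V_0))\im g_0]=\pi\,\E\Big[W(w)-\int\rho_n\,d\omega_{\Sigma(w)}\Big]\longrightarrow\pi\,\E\big[(\rho-\rho_n)(\Sigma(E))\big],$$
which tends to zero as $n\to\infty$. This proves \eqref{eq:small}.

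\medskip\noindent\emph{Step 2: the main term.} We show that
\begin{equation}\label{eq:mainterm}
\Cov(T(z),Z)\approx\frac N\eta\,\pi\im k_\eta(\zeta,\xi).
\end{equation}
By \eqref{eq:ibp} and \eqref{eq:trace}, $\frac\eta N\Cov(T(z),Z)$ converges as $L\to\infty$ to
\begin{equation}\label{eq:limitL}
\E\int\rho_n(v)\arg(\tau_w(v)+i)\,\ell'(v)\,dv,\qquad\ell(v)=\eta\im\big(\Sigma'(z)\tau_z(v)\big),
\end{equation}
where $\tau$ is now formed from $\Sigma$. By \eqref{eq:pick}, $|\ell'(v)|\,dv\le(\pi/\im\zeta)\,\omega_{\Sigma(z)}(dv)$, and $\omega_{\Sigma(z)}$ converges weakly to $\delta_{\Sigma(E)}$ as $\eta\downarrow0$. Also, $|\tau_w(v)|\to\infty$ when $v\to\Sigma(E)$ and $\eta\downarrow0$ jointly. With an error tending to zero, we may therefore replace $\rho_n(v)\arg(\tau_w+i)$ in \eqref{eq:limitL} by $\rho_n(\Sigma(E))\arg\tau_w$.

Since $(\arg\tau_w)'=-\im\tau_w$, integration by parts and the Poisson formula in the lower half-plane give
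$$\int\arg\tau_w\;\ell'\,dv=\pi\int\ell\,d\omega_{\Sigma(w)}=\pi\im\frac{\eta\,\Sigma'(z)}{\overline{\Sigma(w)}-\Sigma(z)} .$$
This is bounded by $\pi/\im\zeta$, and $\rho_n(\Sigma(E))\to W(E)$ boundedly as $n\to\infty$. So \eqref{eq:mainterm} holds.

\medskip\noindent\emph{Step 3: the lower bound.} By \eqref{eq:ibp}, \eqref{eq:ward} and \eqref{eq:small},
$$\sum_{x\ne y}|\E[Y_xZ_y]|\le\pi\sum_{x\ne y}\E|\partial_yY_x|\le\pi\sum_y\E R_y\approx0 .$$
By \eqref{eq:Y}, $|Y_x|\le m_x\im g_x+\pi B$ and $|Z_x|\le\im g_x+\pi B$. Since $\im g_x\le1/\im w$ and $\E\im g_x\le\pi\|\rho\|_\infty$, we get $\E|Y_xZ_x|\le\E[m_x\im g_x]/\im w+c_n$. Therefore $\Cov(Y,Z)\approx0$. Using \eqref{eq:mainterm} with $z=w$,
\begin{equation}\label{eq:pyth}
\Var T(w)=\Var Y+\Cov(Y,Z)+\Cov(T(w),Z)\approx\Var Y+\frac N\eta\,\pi\im k_\eta(\xi,\xi).
\end{equation}
As $\Var Y\ge0$, this proves the assertion under (R).

\medskip\noindent\emph{Step 4: equality.} Assume (C). Then $Y\in C_b^\infty(\R^N)$, and by \eqref{eq:Y},
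$$|\partial_yY|\le R_y+|p'(V_y)|(\im g_y+1)+\pi|h'(V_y)| .$$
By \eqref{eq:ward}, the integral of the last two terms with respect to $dV_y$ is at most $c_n$. Fix $v_0>0$ and split the integral of $R_y$ at $|V_y|=v_0$. By \eqref{eq:R},
$$\E\int R_y\,dV_y\le\frac{\E R_y}{\min_{|v|\le v_0}\rho(v)}+\frac{\pi B}{\im w}\,\E\,\omega_{\Sigma_y(w)}\big(\{|v|>v_0\}\big).$$
Sum over $y$, multiply by $\eta/N$ and take the iterated limit. The first term disappears by \eqref{eq:small}. The second is at most a constant times $\mathbb P(|\Sigma(E)|\ge v_0)$, because $B$ is bounded in $n$. Since $v_0$ is arbitrary,
$$\sum_y\E\int|\partial_yY|\,dV_y\approx0 .$$
By \eqref{eq:pyth} and \eqref{eq:bounds}, the iterated upper limit of $\frac\eta N\Var Y$ is finite. Lemma \ref{lem:cov} now shows that the iterated upper limit of $\frac\eta N|\Cov(T(z),Y)|$ is $O(K^{-1/2})$ for every fixed $K$. So $\Cov(T(z),Y)\approx0$, and adding \eqref{eq:mainterm} gives
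$$\Cov(T(z),T(w))\approx\frac N\eta\,\pi\im k_\eta(\zeta,\xi).$$
Neither side depends on $n$, and the proof is complete. \qed

\subsection{Proof of Theorem \ref{thm:finite}}

\emph{Part a).} Let $\gamma$ be a finitely supported probability measure on $\R$, with Borel transform $g$, and let $u=\gamma*P_\eta=\pi^{-1}\im g(\cdot+i\eta)$. Since $-\int P_\eta\log P_\eta=\log4\pi\eta$, the quantity
$$e_\gamma(\eta)=-\int u\log u\,dE-\log4\pi\eta$$
is the mutual information between a sample from $\gamma$ and its perturbation by $\eta$ times a Cauchy variable. It lies between $0$ and the Shannon entropy of $\gamma$. It tends to the latter as $\eta\downarrow0$, since the sample can then be recovered with probability tending to one.

Let $m$ be the mean of $\gamma$. From $-\int u\log u\le-\int u\log P_\eta(\cdot-m)$, the Poisson formula and Jensen's inequality,
\begin{equation}\label{eq:ebound}
e_\gamma(\eta)\le\int\log\Big(1+\frac{(t-m)^2}{4\eta^2}\Big)d\gamma(t)\le\log\Big(1+\frac{\Var\gamma}{4\eta^2}\Big).
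\end{equation}
As $u$ is harmonic in $(E,\eta)$, we have $\Delta(u\log u)=|\nabla u|^2/u$. Integrating in $E$,
\begin{equation}\label{eq:esecond}
e_\gamma''(\eta)=\frac1{\eta^2}-\frac1\pi\int\frac{|g'(E+i\eta)|^2}{\im g(E+i\eta)}\,dE\ge0 ,
\end{equation}
where the inequality follows from $|g'|\le\im g/\eta$. Thus $e_\gamma$ is convex, and both $e_\gamma$ and $e_\gamma'$ vanish at infinity.

Let $e(s,\eta)$ be the expectation of $e_\gamma(\eta)$, where $\gamma$ is the spectral measure of $A_s$ at a uniformly chosen site $x$. For $s>0$ the spectrum of $A_s$ is a.s.\ simple, since the discriminant is a nonzero polynomial in $(C_x)$. So $e(s,0+)=S(s)$. Also $\Var\gamma=\sum_{y\ne x}|A_{xy}|^2$, so \eqref{eq:ebound} and Jensen's inequality give $e(s,\eta)\le\log(1+a^2/(4\eta^2))$.

Apply \eqref{eq:interp} with $X=0$, $s=0$ and $F=Y=\Tr G(E+i\eta)$, and integrate over $E$. By \eqref{eq:lloyd}, \eqref{eq:gamma} and \eqref{eq:esecond},
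$$J(\lambda,\eta):=\frac1\eta-\frac1{\eta+\lambda}-\frac{\chi(\lambda,\eta)}\eta=\int_0^\lambda\partial_\eta^2e(s,\eta+\lambda-s)\,ds\ge0 .$$
By Tonelli's theorem, for every $\lambda_0>0$,
$$\int_0^{\lambda_0}\!\!\int_0^\infty J(\lambda,\eta)\,d\eta\,d\lambda=\int_0^{\lambda_0}S(s)\,ds-\int_0^{\lambda_0}e(s,\lambda_0-s)\,ds .$$
The last integral lies between $0$ and $\int_0^\infty\log(1+a^2/(4y^2))\,dy=\pi a/2$. We subtract these identities for $\lambda_0=\lambda_2$ and $\lambda_0=\lambda_1$. It then remains to show that
\begin{equation}\label{eq:ends}
\Big|\int_0^\infty J\,d\eta+\int_{\lambda/N}^\lambda\chi\frac{d\eta}\eta-\log N\Big|\le2 .
\end{equation}
Expanding in eigenvalues gives $\int|\Tr G|^2dE\ge N\pi/\eta$, since each cross term has positive real part. By \eqref{eq:lloyd}, $\int|\E\Tr G|^2dE\le N^2\pi/(\eta+\lambda)$. Hence $J\le N/\lambda$, and the integral of $J$ over $(0,\lambda/N)$ lies in $[0,1]$. Since $\chi\ge0$, its integral over $(\lambda,\infty)$ lies in $[0,\log2]$. Finally, $\int_{\lambda/N}^\lambda(J+\chi/\eta)\,d\eta$ lies in $[\log N-\log2,\log N]$. This proves \eqref{eq:ends}.

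\medskip\noindent\emph{Part b).} For $|z|=r<1$, define $s_x$ by $(1-zU)^{-1}_{xx}=(1-s_x)^{-1}$. By the Schur complement formula, $s_x$ is $e^{i\phi_x}$ times a quantity free of $\phi_x$, and $\det(1-zU)$ is $1-s_x$ times a nonzero minor free of $\phi_x$. Set
$$u_x=\re\Big(\frac{1+zU}{1-zU}\Big)_{xx}=\frac{1-|s_x|^2}{|1-s_x|^2}=\sum_j|\psi_j(x)|^2\frac{1-r^2}{|1-zz_j|^2}.$$
In particular $|s_x|<1$. Let $\E_x$ be the average over $\phi_x$. By the Poisson formula, $\E_xu_x=1$, $\E_x\log|1-s_x|=0$ and $\E_x[u_x\log|1-s_x|]=\log(1-|s_x|^2)$. Hence
$$\E_x\big[(u_x-1)\log|\det(1-zU)|\big]=\log(1-|s_x|^2)=-\E_x[u_x\log u_x].$$
Sum over $x$, take expectations, and average over the circle $|z|=r$, denoting this average by $\langle\cdot\rangle$. On the left, the Poisson formula gives $\E\sum_{j,k}\log|1-r^2z_j\bar z_k|$. Moving the terms $j=k$ to the right,
\begin{equation}\label{eq:unitary}
\E\sum_{j\ne k}\log|1-r^2z_j\bar z_k|=\sum_x\E\big[-\langle u_x\log u_x\rangle-\log(1-r^2)\big].
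\end{equation}
As in part a), each bracket is a mutual information. It lies in $[0,\log N]$, and as $r\uparrow1$ it tends to the Shannon entropy of the spectral measure of $\delta_x$.

Since $|1-r^2z_j\bar z_k|/r$ decreases to $|z_j-z_k|$, the left side tends to $\E\sum_{j\ne k}\log|z_j-z_k|$ by monotone convergence. This limit is nonnegative, so the spectrum is a.s.\ simple, and the right side tends to $NS$. Finally, the left side of \eqref{eq:unitary} equals $\sum_{t\ge1}r^{2t}(N-\E|\Tr U^t|^2)/t$. \qed

\end{document}
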